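\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem*{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\caA}{{\mathcal A}}
\newcommand{\caB}{{\mathcal B}}
\newcommand{\caH}{{\mathcal H}}
\newcommand{\caM}{{\mathcal M}}
\newcommand{\caN}{{\mathcal N}}
\newcommand{\caO}{{\mathcal O}}
\newcommand{\caR}{{\mathcal R}}
\newcommand{\caV}{{\mathcal V}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\unit}{{\mathbb I}}
\newcommand{\OB}{\caO_{\caB}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

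\title{Braided $C^*$-tensor categories from the approximate Haag duality:
a short proof without the gap condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Ogata's theorem that, under the
approximate Haag duality, the superselection sectors of a two-dimensional
quantum spin system form a braided $C^*$-tensor category which is stable under
approximately factorizable automorphisms. The proof does not use the
assumption that the state is a gapped ground state.
\end{abstract}

\section{Introduction}

The anyons of a two-dimensional quantum spin system are expected to form a
braided tensor category, and this category is expected to be the same
throughout a gapped phase. The tool for making this precise is the sector
theory of algebraic quantum field theory \cite{DHR,BF,FRS}, which Naaijkens
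\cite{N} brought to spin systems. Its stability was studied for almost
localized endomorphisms in \cite{CNN}, and for the set of sectors in
\cite{NO}. Ogata \cite{O} then introduced the approximate Haag duality and
proved that, for gapped ground states, it yields both the category and its
stability.

The proof in \cite{O} carries error terms through every step. The later
constructions \cite{BBC,BCNS,FLPS} have no error terms, but they assume Haag
duality or a bounded spread version of it. Recently Liu, van Luijk, Naaijkens,
Ogata, Stottmeister, Wallick and Wilming \cite{L} showed that the approximate
Haag duality is equivalent to an exact inclusion of cone algebras. They point
out \cite[Remark 2.7]{L} that the tensor product and the braiding can then be
defined as under Haag duality. Combined with \cite{O,BBC} for direct sums and
subobjects and with \cite{O} for stability, this is the simplest earlier proof
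that we know.

We start from the same inclusion, whose proof we include, and simplify the
rest in three ways. First, we obtain the braiding by moving a single sector
along one fixed sequence of cones. After one locality lemma, its axioms are
limits of one-line identities, and no pair of cones has to be deformed into
another. Second, we enlarge the set of objects slightly, so that an
automorphism $\alpha$ induces the \emph{strict} isomorphism
$\rho\mapsto\rho\circ\alpha$, which is the identity on morphisms. It preserves
the braiding because the unitaries transporting $\rho$ and $\rho\circ\alpha$
can be chosen arbitrarily close in norm. This observation, with
Proposition \ref{duality}, replaces the estimates of
\cite[Proposition 1.3 and Section 6]{O}. Third, we show that the existence of
a non-trivial sector by itself makes the cone algebras infinite. The
Hamiltonian and its gap therefore drop out of the theorem.

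\subsection{Spin systems and cone algebras}

Fix $d\ge2$ and let $\caA=\bigotimes_{z\in\bbZ^2}M_d(\bbC)$. For
$X\subset\bbR^2$, let $\caA_X$ be the unital $C^*$-subalgebra generated by the
sites in $X\cap\bbZ^2$, and put $X^c=\bbR^2\setminus X$. A cone $\Lambda$ has
an axis $\bm e_\Lambda$ and a closed set of directions $\arg\Lambda$ in the
unit circle $\bbT$. The cones $\Lambda_{\pm\varepsilon}$ are obtained by
widening or narrowing it by the angle $\varepsilon$ on each side. An
\emph{arc} is a non-empty, open, connected, proper subset of $\bbT$.
Appendix \ref{cones} contains all the plane geometry we need.

Let $(\caH,\pi_0)$ be an irreducible representation of $\caA$. For
$X\subset\bbR^2$ and an arc $I$, set
\[
\caR(X):=\pi_0(\caA_X)'',\qquad
\caB_I:=\overline{\bigcup_{\Lambda:\ \arg\Lambda\subset I}\caR(\Lambda)}^{\,\|\cdot\|}.
\]
By Lemma \ref{geom} (iii), $\caB_I$ is a $C^*$-algebra containing
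$\pi_0(\caA)$. Each $\caR(X)$ is a factor, since its center commutes with both
$\pi_0(\caA_X)$ and $\pi_0(\caA_{X^c})$. The space $\caH$ is separable because
$\caA$ is.

Besides the basic theory of operator algebras, we use three textbook facts
\cite[Chapter V]{T}, \cite[Chapters 5 and 6]{KR}.
\begin{description}
\item[(F1)] A finite factor has a faithful normal tracial state, and a
trace-preserving conditional expectation onto each unital von Neumann
subalgebra.
\item[(F2)] If $P\neq0$ is a projection commuting with a factor $\caM$, then
$x\mapsto xP$ is an isomorphism of $\caM$ onto $\caM P$.
\item[(F3)] Any two infinite projections of a factor on a separable Hilbert
space are equivalent in that factor.
\end{description}

\subsection{Approximate Haag duality}

\begin{defn}[{\cite[Definition 1.1]{O}}]\label{ahd}
The irreducible representation $\pi_0$ satisfies the \emph{approximate Haag
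duality} if, whenever $\varphi,\varepsilon>0$ and $\varphi+4\varepsilon<2\pi$,
one can find $r>0$ and decreasing functions $f_\delta$ ($\delta>0$) on
$[0,\infty)$, vanishing at infinity, with the following property. Every cone
$\Lambda$ of opening angle $\varphi$ admits a unitary $U$ on $\caH$ such that
\begin{description}
\item[(i)] $\caR(\Lambda^c)'\subset U\,\caR(\Lambda_\varepsilon-r\bm e_\Lambda)\,U^*$;
\item[(ii)] for all $\delta>0$ and $t\ge0$, some unitary in
$\caR(\Lambda_{\varepsilon+\delta}-t\bm e_\Lambda)$ has distance at most
$f_\delta(t)$ from $U$.
\end{description}
\end{defn}

The next proposition is the only place where this definition is used. The
implication (a)$\Rightarrow$(b) is essentially \cite[Lemma 2.4]{O}. The
equivalence of (a) and (c), for $F=\emptyset$, and the argument that removes
finitely many sites are due to \cite[Lemma 2.2 and Theorem 2.5]{L}.

\begin{prop}\label{duality}
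The following are equivalent.
\begin{description}
\item[(a)] $\pi_0$ satisfies the approximate Haag duality.
\item[(b)] $\caR(\Lambda^c)'\subset\caB_I$ for every cone $\Lambda$ and every
arc $I\supset\arg\Lambda$.
\item[(c)] $\caR((\Lambda\setminus F)^c)'\subset\caR(\Lambda_\varepsilon\setminus F)$
for every cone $\Lambda$, every $\varepsilon>0$ and every bounded
$F\subset\bbR^2$.
\end{description}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). Take $\varepsilon$ so small that
$\arg\Lambda_{2\varepsilon}\subset I$. Condition (ii) with
$\delta=\varepsilon$ gives $U\in\caB_I$, and then (i) gives (b).

(b)$\Rightarrow$(c). Let $x\in\caR((\Lambda\setminus F)^c)'$, and let $I$ be
the interior of $\arg\Lambda_\varepsilon$. By (b), $x$ can be approximated in
norm by elements $y\in\caR(\Gamma)$ with $\arg\Gamma\subset I$. The set $Z$ of
sites of $\Gamma$ outside $\Lambda_\varepsilon\setminus F$ is finite by
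Lemma \ref{geom} (i). With matrix units $e_{ij}$ of $\pi_0(\caA_Z)$, define the
normal contraction $E(\cdot):=\sum_ie_{i1}(\cdot)e_{1i}$. It sends
$\pi_0(\caA_\Gamma)$ into $\pi_0(\caA_{\Gamma\setminus Z})$, so
$E(y)\in\caR(\Lambda_\varepsilon\setminus F)$. It fixes $x$, because
$Z\subset(\Lambda\setminus F)^c$. Thus $\|x-E(y)\|\le\|x-y\|$, and (c) follows.

(c)$\Rightarrow$(a). Take $F=\emptyset$, $U=\unit$, $r=1$ and
$f_\delta(t)=e^{-t}$.
\end{proof}

If $\alpha\in\operatorname{Aut}(\caA)$ is \emph{approximately factorizable}
\cite[Definition 1.2]{O}, then for every cone $\Lambda$ and small $\delta>0$,
each of $\alpha$ and $\alpha^{-1}$ has the form
$\Ad(v)\circ\Xi\circ(\beta_\Lambda\otimes\beta_{\Lambda^c})$. Here $v\in\caA$
is a unitary, and $\beta_\Lambda$, $\beta_{\Lambda^c}$, $\Xi$ are automorphisms
of $\caA_\Lambda$, $\caA_{\Lambda^c}$,
$\caA_{\Lambda_\delta\setminus\Lambda_{-\delta}}$ respectively. The definition
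also imposes a uniform decay condition on $v$, which we do not need. Since
$\Xi$ preserves $\caA_{\Lambda_\delta}$ and $\caA_{(\Lambda_{-\delta})^c}$,
such an $\alpha$ has the following property.

\begin{defn}\label{apc}
An automorphism $\alpha$ of $\caA$ \emph{almost preserves cones} if, for each
$\gamma\in\{\alpha,\alpha^{-1}\}$, each cone $\Lambda$ and each sufficiently
small $\delta>0$, there is a unitary $v\in\caA$ with
\begin{equation}\label{spread}
\gamma(\caA_\Lambda)\subset v\,\caA_{\Lambda_\delta}\,v^*,\qquad
\gamma(\caA_{\Lambda^c})\subset v\,\caA_{(\Lambda_{-\delta})^c}\,v^*.
\end{equation}
\end{defn}

\subsection{Main result}

A representation $\rho$ of $\caA$ on $\caH$ satisfies the \emph{superselection
criterion} if, for every cone $K$, the restrictions of $\rho$ and $\pi_0$ to
$\caA_{K^c}$ are unitarily equivalent. The sector theory of $\pi_0$ is
\emph{non-trivial} if some such $\rho$ is not quasi-equivalent to $\pi_0$.

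\begin{ithm}
Let $\omega$ be a pure state on $\caA$ whose GNS representation satisfies the
approximate Haag duality and has a non-trivial sector theory. Then the
representations satisfying the superselection criterion and localized in a
given cone are the objects of a braided $C^*$-tensor category. If $\alpha$
almost preserves cones, in particular if it is approximately factorizable,
then $\omega\circ\alpha$ satisfies the same hypotheses, and there is a unitary
braided monoidal equivalence between the two categories.
\end{ithm}

The precise statements are Theorems \ref{catthm} and \ref{stabthm}. When the
states are gapped ground states of uniformly bounded finite range
interactions, they give Theorems 5.2 and 6.1 of \cite{O}, with the same
objects, tensor product and braiding (Remark \ref{compare}).

Sections \ref{extsec} and \ref{tensec} extend the sectors to endomorphisms and
compose them, following \cite{BF,N,O}. Section \ref{brsec} constructs the
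braiding. For localized sectors our formula is the classical statistics
operator \cite{DHR,FRS}. Braidings defined by limits occur in
\cite{BDMRS,CNN,O}, and the one-sided limit used here is modelled on the theory
of approximately inner and centrally trivial automorphisms \cite{C,CJP}.
Section \ref{catsec} supplies direct sums and subobjects, and
Section \ref{stabsec} proves stability. Strict isomorphisms of sector categories
were obtained in the bounded spread setting in \cite[Theorem C]{BBC}. We have
not seen Lemma \ref{infinite}, or the norm estimate of Lemma \ref{close} and
its use, elsewhere. Apart from (F1)--(F3), no cited result enters the proofs.

\section{Sectors and their extensions}\label{extsec}

\begin{setting}\label{set}
Let $(\caH,\pi_0)$ be an irreducible representation of $\caA$ satisfying the
approximate Haag duality, and fix a direction $\bm e_\theta\in\bbT$. A cone
$\Lambda$ is \emph{admissible} if $\bm e_\theta\notin\arg\Lambda$. We write
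$\caB:=\caB_{\bbT\setminus\{\bm e_\theta\}}$. For representations
$\rho,\sigma$ on $\caH$ and a cone $K$, put
\begin{align*}
(\rho,\sigma)&:=\{S\in B(\caH)\mid S\rho(A)=\sigma(A)S\ \text{ for all }A\in\caA\},\\
\caV_{\rho,K}&:=\{V\text{ unitary}\mid\rho(A)=V\pi_0(A)V^*\ \text{ for all }A\in\caA_{K^c}\}.
\end{align*}
We use three sets of representations:
\begin{align*}
\caO_0&:=\{\rho\mid\caV_{\rho,K}\neq\emptyset\text{ for every cone }K\},\\
\caO_\Lambda&:=\{\rho\in\caO_0\mid\unit\in\caV_{\rho,\Lambda}\}
\qquad(\Lambda\text{ a cone}),\\
\OB&:=\{\rho\in\caO_0\mid\caV_{\rho,K}\cap\caB\neq\emptyset\text{ for some admissible }K\}.
\end{align*}
\end{setting}

Thus $\caO_0$ is defined by the superselection criterion, and $\caO_\Lambda$
consists of its elements localized in $\Lambda$. Every element of $\caO_0$ is
unitarily equivalent to one of $\caO_\Lambda$, and $\caO_\Lambda\subset\OB$
when $\Lambda$ is admissible. Note that $\caV_{\rho,L}\subset\caV_{\rho,K}$
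for $L\subset K$. As every cone contains an admissible one, the criterion need
only be checked on admissible cones.

\begin{lem}\label{ext}
Consider Setting \ref{set}. For $\rho\in\caO_0$ there is a unique
$*$-homomorphism $T_\rho:\caB\to B(\caH)$ with $T_\rho\circ\pi_0=\rho$ which is
normal on $\caR(\Lambda)$ for every admissible $\Lambda$. For such $\Lambda$,
\begin{equation}\label{inner}
T_\rho=\Ad(V)\ \text{ on }\caR(\Lambda)\qquad
\text{if }V\in\caV_{\rho,K}\text{ and }K\cap\Lambda=\emptyset.
\end{equation}
Moreover, $ST_\rho(x)=T_\sigma(x)S$ for $\rho,\sigma\in\caO_0$,
$S\in(\rho,\sigma)$ and $x\in\caB$.
\end{lem}

\begin{proof}
For $V$ as in \eqref{inner}, $\Ad(V)$ is a normal extension to
$\caR(\Lambda)$ of the map $\pi_0(A)\mapsto\rho(A)$, $A\in\caA_\Lambda$. Normal
extensions are unique, so these maps are compatible on the directed family of
algebras $\caR(\Lambda)$, and they extend to $\caB$ by continuity. Uniqueness
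and the last assertion follow from normality and density.
\end{proof}

\begin{lem}\label{inB}
Consider Setting \ref{set}. Let $\rho,\sigma\in\caO_0$, let $K,L$ be cones,
and let $S\in(\rho,\sigma)$, $V\in\caV_{\rho,K}$, $W\in\caV_{\sigma,L}$. Then
\begin{equation}\label{loc}
W^*SV\in\caR((K\cup L)^c)'.
\end{equation}
If $\rho,\sigma\in\OB$, then $(\rho,\sigma)\subset\caB$,
$\caV_{\rho,K}\subset\caB$ for every admissible $K$, and
$T_\rho(\caB)\subset\caB$.
\end{lem}

\begin{proof}
For $A\in\caA_{(K\cup L)^c}$ we have
$W^*SV\pi_0(A)=W^*\sigma(A)SV=\pi_0(A)W^*SV$, which is \eqref{loc}. If $K$ and
$L$ are admissible, they lie in one admissible cone, so $W^*SV\in\caB$ by
Proposition \ref{duality} (b). Choosing $V,W\in\caB$ gives $S\in\caB$.
Choosing $\sigma=\rho$, $S=\unit$ and $W\in\caB$ gives $V\in\caB$. Finally, the
cone $K$ in \eqref{inner} can be taken admissible, so $T_\rho(\caB)\subset\caB$.
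\end{proof}

\section{The tensor product}\label{tensec}

For objects of $\OB$ and morphisms $S\in(\rho,\rho')$,
$S'\in(\sigma,\sigma')$, Lemma \ref{inB} allows us to define
\begin{equation}\label{tensor}
\rho\otimes\sigma:=T_\rho\circ T_\sigma\circ\pi_0=T_\rho\circ\sigma,\qquad
S\otimes S':=S\,T_\rho(S').
\end{equation}

\begin{lem}\label{prod}
Consider Setting \ref{set}. Let $\rho,\sigma\in\OB$, let $K$ be admissible,
and let $V\in\caV_{\rho,K}$, $W\in\caV_{\sigma,K}$. Then
$T_\rho(W)V\in\caV_{\rho\otimes\sigma,K}$. Furthermore,
$\rho\otimes\sigma\in\OB$ and $T_{\rho\otimes\sigma}=T_\rho T_\sigma$.
\end{lem}

\begin{proof}
For $A\in\caA_{K^c}$,
\[
T_\rho(\sigma(A))=T_\rho(W)\rho(A)T_\rho(W)^*=\Ad\bigl(T_\rho(W)V\bigr)(\pi_0(A)).
\]
This holds for every admissible $K$, and $T_\rho(W)V\in\caB$, so
$\rho\otimes\sigma\in\OB$. Given an admissible $\Lambda$, take $K$ disjoint
from it. On $\caR(\Lambda)$ we then have
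$T_\rho T_\sigma=\Ad(T_\rho(W))\circ T_\rho$, which is normal. The uniqueness
in Lemma \ref{ext} finishes the proof.
\end{proof}

The unital $*$-endomorphisms of $\caB$, with their intertwiners in $\caB$,
form a strict tensor category under composition, in which
$(S\otimes S')^*=S^*\otimes S'^*$. We have shown that $\rho\mapsto T_\rho$
identifies $\OB$ with a full subcategory that is closed under composition and
contains $T_{\pi_0}=\id$. Hence \eqref{tensor} makes the $C^*$-category $\OB$
a strict tensor category with unit $\pi_0$. Taking $V=W=\unit$ in
Lemma \ref{prod}, we see that $\caO_\Lambda$ is a tensor subcategory for every
admissible $\Lambda$.

\section{The braiding}\label{brsec}

Identify $\bbT\setminus\{\bm e_\theta\}$ with the interval
$(\theta,\theta+2\pi)$. For admissible cones, write $K\prec\Lambda$ if
$K\cap\Lambda=\emptyset$ and $\max\arg K<\min\arg\Lambda$. All the locality
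needed for the braiding is contained in the next lemma.

\begin{lem}\label{key}
Consider Setting \ref{set}. Let $K,K'\prec\Lambda$, $\sigma\in\caO_\Lambda$ and
$\rho,\rho'\in\OB$. For $S\in(\rho,\rho')$, $V\in\caV_{\rho,K}$ and
$W\in\caV_{\rho',K'}$, we have
\[
T_\sigma(W)W^*\,S=T_\sigma(S)\,T_\sigma(V)V^*.
\]
\end{lem}

\begin{proof}
The claim is a rearrangement of $T_\sigma(w)=w$, where $w:=W^*SV$. By
Lemma \ref{geom} there are a cone $L\supset K\cup K'$ and an $\varepsilon>0$ with
$\arg L_\varepsilon\subset(\theta,\min\arg\Lambda)$, and
$F:=L_\varepsilon\cap\Lambda$ is bounded. Since $K\cup K'\subset L\setminus F$,
\eqref{loc} and Proposition \ref{duality} (c) give
$w\in\caR(L_\varepsilon\setminus\Lambda)$. On this algebra $T_\sigma$ is the
identity, because it is normal on $\caR(L_\varepsilon)$ and fixes
$\pi_0(\caA_{\Lambda^c})$.
\end{proof}

Using Lemma \ref{geom} (iv), fix admissible cones $K_n$ such that, for every
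admissible $\Lambda$, we have $K_n\prec\Lambda$ for large $n$. A
\emph{transporting sequence} for $\rho\in\OB$ is any sequence
$V_n\in\caV_{\rho,K_n}$. By \eqref{inner} and density,
\begin{equation}\label{approx}
T_\rho(x)=\lim_nV_nxV_n^*,\qquad x\in\caB.
\end{equation}
Here and below, limits are taken in norm.

\begin{prop}\label{braid}
Consider Setting \ref{set}. For $\rho,\sigma\in\OB$, the limit
\begin{equation}\label{eps}
\epsilon(\rho,\sigma):=\lim_nT_\sigma(V_n)V_n^*
\end{equation}
exists and is the same for all transporting sequences $(V_n)$ for $\rho$. It
defines a unitary braiding on $\OB$. If $\sigma\in\caO_\Lambda$ and
$K\prec\Lambda$, then
\begin{equation}\label{exact}
\epsilon(\rho,\sigma)=T_\sigma(V)V^*\qquad\text{for every }V\in\caV_{\rho,K}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Existence.} Let $\sigma\in\caO_\Lambda$ with $\Lambda$ admissible. By
Lemma \ref{key} with $S=\unit$, the unitary $T_\sigma(V)V^*$ does not depend on
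$K\prec\Lambda$ or on $V\in\caV_{\rho,K}$. So the sequence in \eqref{eps} is
eventually constant, and \eqref{exact} holds. Next, for any
$\sigma,\sigma'\in\OB$ and $S\in(\sigma,\sigma')$,
\begin{equation}\label{natn}
T_{\sigma'}(V_n)V_n^*\cdot V_nSV_n^*=S\cdot T_\sigma(V_n)V_n^*.
\end{equation}
Given $\sigma'$, we can choose $\sigma\in\caO_\Lambda$ and a unitary
$u\in(\sigma,\sigma')$. Then \eqref{natn} and \eqref{approx} show that the
limit exists for $\sigma'$ too, and that
\begin{equation}\label{conj}
\epsilon(\rho,\sigma')=u\,\epsilon(\rho,\sigma)\,T_\rho(u)^*.
\end{equation}

\emph{Intertwining property.} For $x\in\caB$,
\[
T_\sigma(V_n)V_n^*\cdot V_nT_\sigma(x)V_n^*
=T_\sigma(V_nxV_n^*)\cdot T_\sigma(V_n)V_n^*.
\]
In the limit,
$\epsilon(\rho,\sigma)T_\rho T_\sigma(x)=T_\sigma T_\rho(x)\epsilon(\rho,\sigma)$.
Hence $\epsilon(\rho,\sigma)\in(\rho\otimes\sigma,\sigma\otimes\rho)$.

\emph{Naturality.} The limit of \eqref{natn} is
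$\epsilon(\rho,\sigma')T_\rho(S)=S\epsilon(\rho,\sigma)$, which is naturality
in the second variable. Naturality in the first variable means that
$\epsilon(\rho',\sigma)S=T_\sigma(S)\epsilon(\rho,\sigma)$ for
$S\in(\rho,\rho')$. For $\sigma\in\caO_\Lambda$ this is Lemma \ref{key}. The
general case follows from \eqref{conj}, since
$T_{\rho'}(u)^*S=ST_\rho(u)^*$.

\emph{Hexagon identities.} Let $\tau\in\OB$. The limit of
\[
T_\sigma T_\tau(V_n)V_n^*=T_\sigma\bigl(T_\tau(V_n)V_n^*\bigr)\cdot T_\sigma(V_n)V_n^*
\]
is the first identity,
$\epsilon(\rho,\sigma\otimes\tau)=T_\sigma(\epsilon(\rho,\tau))\,\epsilon(\rho,\sigma)$.
For the second, let $(W_n)$ be a transporting sequence for $\sigma$. By
Lemma \ref{prod}, $(T_\rho(W_n)V_n)$ is one for $\rho\otimes\sigma$. Therefore
\begin{align*}
\epsilon(\rho\otimes\sigma,\tau)
&=\lim_nT_\tau T_\rho(W_n)\cdot T_\tau(V_n)V_n^*\cdot T_\rho(W_n^*)\\
&=\lim_nT_\tau T_\rho(W_n)\,\epsilon(\rho,\tau)\,T_\rho(W_n^*)\\
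&=\epsilon(\rho,\tau)\lim_nT_\rho\bigl(T_\tau(W_n)W_n^*\bigr)
=\epsilon(\rho,\tau)\,T_\rho(\epsilon(\sigma,\tau)).\qedhere
\end{align*}
\end{proof}

\begin{rem}\label{compare}
On $\caO_{\Lambda_0}$ these are the structures defined in \cite{O}. That paper
fixes $\varphi\in(0,\pi)$ and uses the cones, among them $\Lambda_0$, with
directions in $I=(\theta+\varphi,\theta+2\pi-\varphi)$. These cones are
admissible. Its auxiliary algebra is the norm closure of the union of their
algebras $\caR(\Lambda^c)'$, which is $\caB_I$ by Proposition \ref{duality} (b).
Its extensions are given by \eqref{inner}, so they are the restrictions of the
$T_\rho$, and the tensor products agree. Its braiding
\cite[Definition 4.11]{O} is a limit of operators
$(u_2\otimes u_1)^*(u_1\otimes u_2)$, where $u_1\in(\rho,\rho_1)$ and
$u_2\in(\sigma,\sigma_2)$ are unitaries, $\rho_1\in\caO_{\Lambda_1}$,
$\sigma_2\in\caO_{\Lambda_2}$ and $\Lambda_1\prec\Lambda_2$. Formula
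\eqref{exact} with $V=\unit$ gives $\epsilon(\rho_1,\sigma_2)=\unit$. By
naturality, each of these operators equals $\epsilon(\rho,\sigma)$.
\end{rem}

\section{Braided $C^*$-tensor category}\label{catsec}

As in \cite{NT,O}, a $C^*$-tensor category is required to have a simple unit,
direct sums, and a subobject for each non-zero projection.

\begin{thm}\label{catthm}
Consider Setting \ref{set}, and assume that $\pi_0$ has a non-trivial sector
theory. For every admissible cone $\Lambda_0$, the category $\caO_{\Lambda_0}$
with \eqref{tensor} and \eqref{eps} is a braided $C^*$-tensor category. Its
inclusion into $\OB$ is a unitary braided monoidal equivalence.
\end{thm}

Direct sums and subobjects require infinite cone algebras. If a cone algebra
were finite, a conditional expectation would turn a unitary transporting
$\rho$ into intertwiners from $\pi_0$ to $\rho$.

\begin{lem}\label{infinite}
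Consider Setting \ref{set}. If $\pi_0$ has a non-trivial sector theory, then
the factor $\caR(\Lambda)$ is infinite for every cone $\Lambda$.
\end{lem}

\begin{proof}
Suppose that $\caR(\Lambda)$ is finite, with tracial state $\tr$. We show that
every $\rho\in\caO_0$ is a multiple of $\pi_0$. Take a small $\varepsilon>0$
and put $\Gamma:=\Lambda_{-2\varepsilon}$ and $\Delta:=\Lambda_{-3\varepsilon}$.
We may assume that $\rho\in\caO_\Delta$. Choose a cone
$K\subset\Lambda_{-\varepsilon}\setminus\Gamma$ and $V\in\caV_{\rho,K}$.

The unitary $V$ commutes with $\pi_0(\caA_{(\Lambda_{-\varepsilon})^c})$. Both
$(\rho,\rho)$ and $\rho(\caA_\Delta)$ commute with
$\rho(\caA_{\Delta^c})=\pi_0(\caA_{\Delta^c})$, and $\rho=\pi_0$ on
$\caA_{\Gamma\setminus\Delta}$. So Proposition \ref{duality} (c) gives
\[
V\in\caR(\Lambda),\qquad(\rho,\rho)\subset\caR(\Gamma),\qquad
\rho(\caA_\Gamma)\subset\caR(\Gamma).
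\]
Let $E:\caR(\Lambda)\to\caR(\Gamma)$ be the conditional expectation of (F1).
We claim that
\[
E(Vb)\in(\pi_0,\rho)\qquad\text{for all }b\in\caR(\Lambda\setminus\Gamma).
\]
For $A\in\caA_\Gamma$, the intertwining relation follows by applying $E$ to
$\rho(A)Vb=Vb\,\pi_0(A)$. For $A\in\caA_{\Gamma^c}$, it holds because
$\rho(A)=\pi_0(A)$ commutes with $\caR(\Gamma)$. This proves the claim.

Let $p\in(\rho,\rho)$ be the projection onto the orthogonal complement of the
ranges of all elements of $(\pi_0,\rho)$. For $b$ as above and
$c\in\caR(\Gamma)$,
\[
\tr(pVbc)=\tr\bigl(p\,E(Vb)\,c\bigr)=0.
\]
The products $bc$ span a $\sigma$-weakly dense subspace of $\caR(\Lambda)$, so
we may replace $bc$ by $V^*$. Hence $\tr(p)=0$ and $p=0$. Thus $\caH$ is
spanned by $\rho$-invariant subspaces carrying copies of the irreducible
representation $\pi_0$, and $\rho$ is a multiple of $\pi_0$.
\end{proof}

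Direct sums and subobjects now come from one standard comparison of
projections. It is the argument with absorbing representations in
\cite[Section 2]{BBC}.

\begin{lem}\label{absorb}
Under the hypotheses of Theorem \ref{catthm}, let $\rho,\sigma\in\caO_0$. Every
non-zero subrepresentation $\eta$ of $\rho\oplus\sigma$ is unitarily equivalent
to an element of $\caO_{\Lambda_0}$.
\end{lem}

\begin{proof}
Put $\zeta:=\pi_0\oplus\eta$ and let $K$ be a cone. Each of the sets $X=K^c$
and $X=K$ lies in the complement of a cone. So $\zeta|_{\caA_X}$ is equivalent
to a subrepresentation of a multiple of $\pi_0|_{\caA_X}$, and
$\zeta(\caA_X)''\cong\caR(X)$ by (F2). It follows that
$\caN:=\zeta(\caA_{K^c})'$ is a factor. By Lemma \ref{infinite}, its subfactor
$\zeta(\caA_K)''$ contains a non-unitary isometry $s$.

Let $P$ be the projection onto either summand of $\zeta$. It lies in $\caN$
and commutes with $\zeta(\caA_K)''$. Then $sP\in\caN$ has initial projection
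$P$ and final projection $ss^*P$, which is strictly smaller by (F2). So both
projections $P$ are infinite in $\caN$, and by (F3) they are equivalent. This
says that $\eta$ and $\pi_0$ are unitarily equivalent on $\caA_{K^c}$. As $K$
was arbitrary, conjugating $\eta$ by the unitary obtained for $K=\Lambda_0$
gives an element of $\caO_{\Lambda_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{catthm}]
By Sections \ref{tensec} and \ref{brsec}, the $C^*$-category
$\caO_{\Lambda_0}$ has a strict tensor product and a unitary braiding. The unit
is simple because $\pi_0$ is irreducible. Lemma \ref{absorb} applied to
$\rho\oplus\sigma$ gives $\tau\in\caO_{\Lambda_0}$ and isometries
$u\in(\rho,\tau)$, $v\in(\sigma,\tau)$ with $uu^*+vv^*=\unit$. Applied to the
restriction of $\rho$ to $p\caH$, for a non-zero projection $p\in(\rho,\rho)$,
it gives $\tau\in\caO_{\Lambda_0}$ and an isometry $v\in(\tau,\rho)$ with
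$vv^*=p$.

The inclusion $J:\caO_{\Lambda_0}\to\OB$ is a strict braided tensor functor.
To invert it, choose $Y_\rho\in\caV_{\rho,\Lambda_0}$ for each $\rho\in\OB$,
with $Y_\rho=\unit$ if $\rho\in\caO_{\Lambda_0}$. For $S\in(\rho,\sigma)$ set
\[
G(\rho):=\Ad(Y_\rho^*)\circ\rho,\qquad G(S):=Y_\sigma^*SY_\rho,\qquad
G_2(\rho,\sigma):=Y_{\rho\otimes\sigma}^*(Y_\rho\otimes Y_\sigma).
\]
Both sides of the associativity condition for $G_2$ equal
$Y_{\rho\otimes\sigma\otimes\tau}^*(Y_\rho\otimes Y_\sigma\otimes Y_\tau)$, so
$G$ is a unitary tensor functor. It is braided by the naturality of
$\epsilon$. By construction $GJ=\id$, and $Y$ is a unitary monoidal natural
isomorphism from $JG$ to $\id$.
\end{proof}

\section{Stability of the category}\label{stabsec}

Let $\pi_1$ be an irreducible representation satisfying the approximate Haag
duality, let $\alpha$ almost preserve cones, and put
$\pi_2:=\pi_1\circ\alpha$. If $\pi_1$ is a GNS representation of $\omega$,
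then $\pi_2$ is one of $\omega\circ\alpha$. A superscript $(i)$ indicates that
an object is formed with $\pi_i$ in place of $\pi_0$. The direction
$\bm e_\theta$ and the cones $K_n$ are the same for both.

\begin{thm}\label{stabthm}
In this situation the following hold.
\begin{description}
\item[(i)] $\pi_2$ satisfies the approximate Haag duality. Its sector theory
is non-trivial if and only if that of $\pi_1$ is.
\item[(ii)] The assignment $\rho\mapsto\rho\circ\alpha$, $S\mapsto S$ is an
isomorphism $\OB^{(1)}\to\OB^{(2)}$ which strictly preserves the unit, the
tensor product and the braiding.
\item[(iii)] If the sector theories are non-trivial, then for any admissible
cones $\Lambda_1,\Lambda_2$ there is a unitary braided monoidal equivalence
between the braided $C^*$-tensor categories $\caO^{(1)}_{\Lambda_1}$ and
$\caO^{(2)}_{\Lambda_2}$.
\end{description}
\end{thm}

The proof rests on two lemmas. The equality of algebras in the first, and the
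formula for $\tilde V$ in the second, are taken from \cite[Section 6]{O}. What
we add is that $\tilde V$ can be made close to $V$.

\begin{lem}\label{same}
We have $\caB^{(1)}_I=\caB^{(2)}_I$ for every arc $I$, and $\pi_2$ satisfies
the approximate Haag duality.
\end{lem}

\begin{proof}
Let $\arg\Lambda\subset I$, and take $\delta>0$ small, with
$\arg\Lambda_\delta\subset I$. The first inclusion in \eqref{spread} gives
\begin{equation}\label{R21}
\caR^{(2)}(\Lambda)\subset\pi_1(v)\,\caR^{(1)}(\Lambda_\delta)\,\pi_1(v)^*
\subset\caB^{(1)}_I.
\end{equation}
Hence $\caB_I^{(2)}\subset\caB_I^{(1)}$. The same argument for $\alpha^{-1}$
gives equality.

The second inclusion in \eqref{spread}, for $\alpha^{-1}$, the cone
$\Lambda_\delta$ and a sufficiently small angle not exceeding $\delta$, gives a
unitary $w\in\caA$ with
$\alpha^{-1}(\caA_{(\Lambda_\delta)^c})\subset w\caA_{\Lambda^c}w^*$. Apply
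$\pi_2$ and take commutants:
\[
\pi_2(w)\,\caR^{(2)}(\Lambda^c)'\,\pi_2(w)^*
\subset\caR^{(1)}((\Lambda_\delta)^c)'\subset\caB^{(1)}_I=\caB^{(2)}_I.
\]
So $\pi_2$ satisfies condition (b) of Proposition \ref{duality}.
\end{proof}

\begin{lem}\label{close}
Let $\rho\in\caO^{(1)}_0$, let $K$ be a cone and let $\varepsilon>0$. There are
$V\in\caV^{(1)}_{\rho,K}$ and a unitary $v\in\caA$ such that
\[
\tilde V:=\rho(v)V\pi_1(v)^*\in\caV^{(2)}_{\rho\circ\alpha,K},\qquad
\|\tilde V-V\|<\varepsilon.
\]
\end{lem}

\begin{proof}
By \eqref{spread}, there are $\delta>0$ and a unitary $v$ with
$v^*\alpha(\caA_{K^c})v\subset\caA_{(K_{-\delta})^c}$. Choose $a\in\caA$ of
finite support with $\|v-a\|<\varepsilon/2$. Then choose a cone
$L\subset K_{-\delta}$ that misses the support of $a$ (Lemma \ref{geom} (ii)),
and take $V\in\caV^{(1)}_{\rho,L}\subset\caV^{(1)}_{\rho,K}$. For
$A\in\caA_{K^c}$ we have $v^*\alpha(A)v\in\caA_{L^c}$, so
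\[
\rho(\alpha(A))=\rho(v)\,V\pi_1(v^*\alpha(A)v)V^*\,\rho(v)^*
=\tilde V\pi_2(A)\tilde V^*.
\]
Since $\rho(a)V=V\pi_1(a)$, we also have
\[
\|\tilde V-V\|=\|\rho(v)V-V\pi_1(v)\|\le2\|v-a\|<\varepsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{stabthm}]
(i) The duality was shown in Lemma \ref{same}. By Lemma \ref{close}, applied to
$\alpha$ and to $\alpha^{-1}$, the map $\rho\mapsto\rho\circ\alpha$ is a
bijection $\caO_0^{(1)}\to\caO_0^{(2)}$. It sends $\pi_1$ to $\pi_2$, leaves
the spaces of intertwiners unchanged, and preserves quasi-equivalence.

(ii) By Lemma \ref{same}, both representations have the same algebra $\caB$.
Let $\rho\in\OB^{(1)}$. For admissible $K$, the three factors of $\tilde V$ in
Lemma \ref{close} lie in $\caB$ by Lemma \ref{inB}, so
$\rho\circ\alpha\in\OB^{(2)}$. By symmetry we obtain a bijection
$\OB^{(1)}\to\OB^{(2)}$.

The endomorphism $T^{(1)}_\rho$ satisfies
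$T^{(1)}_\rho\circ\pi_2=\rho\circ\alpha$. By \eqref{R21} it is normal on
$\caR^{(2)}(\Lambda)$ for every admissible $\Lambda$. The uniqueness in
Lemma \ref{ext} yields
\[
T^{(2)}_{\rho\circ\alpha}=T^{(1)}_\rho .
\]
In view of \eqref{tensor}, the tensor products of objects and of morphisms are
therefore strictly preserved.

Finally, Lemma \ref{close} with $K=K_n$ and $\varepsilon=1/n$ provides
transporting sequences $(V_n)$ for $\rho$ and $(\tilde V_n)$ for
$\rho\circ\alpha$ with $\|\tilde V_n-V_n\|\to0$. Hence
\[
\epsilon^{(2)}(\rho\circ\alpha,\sigma\circ\alpha)
=\lim_nT^{(1)}_\sigma(\tilde V_n)\tilde V_n^*
=\lim_nT^{(1)}_\sigma(V_n)V_n^*
=\epsilon^{(1)}(\rho,\sigma).
\]

(iii) Compose the equivalences
$\caO^{(1)}_{\Lambda_1}\to\OB^{(1)}\to\OB^{(2)}\to\caO^{(2)}_{\Lambda_2}$
given by Theorem \ref{catthm} and (ii).
\end{proof}

\appendix
\section{Cones}\label{cones}

Let $\bm e_\beta:=(\cos\beta,\sin\beta)$. A \emph{cone} is a set
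\[
\Lambda=\Lambda_{\bm a,\beta,\psi}
:=\{\bm a+t\bm e_\gamma\mid t>0,\ |\gamma-\beta|<\psi\},\qquad
\bm a\in\bbR^2,\ \beta\in\bbR,\ 0<\psi<\pi.
\]
Its opening angle is $2\psi$, its axis is $\bm e_\Lambda:=\bm e_\beta$, and
$\arg\Lambda:=\{\bm e_\gamma\mid|\gamma-\beta|\le\psi\}$. We write
$\Lambda_\varepsilon:=\Lambda_{\bm a,\beta,\psi+\varepsilon}$, always with the
understanding that $0<\psi+\varepsilon<\pi$.

\begin{lem}\label{geom}
Let $\Lambda,\Gamma$ be cones and $I$ an arc.
\begin{description}
\item[(i)] If $\arg\Lambda\cap\arg\Gamma=\emptyset$, then $\Lambda\cap\Gamma$
is bounded. If $\arg\Lambda$ lies in the interior of $\arg\Gamma$, then
$\Lambda\setminus\Gamma$ is bounded.
\item[(ii)] The cones $\Lambda-t\bm e_\Lambda$ increase with $t\in\bbR$. They
contain any given bounded set for large $t$, and miss it for large $-t$.
\item[(iii)] The cones with directions in $I$ are upward directed under
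inclusion, and every bounded set lies in one of them.
\item[(iv)] The cones $K_n:=\Lambda_{n\bm e_\theta,\,\theta+2/n,\,1/n}$ are
admissible. If $\Lambda$ is admissible, then $K_n\prec\Lambda$ for large $n$.
\end{description}
\end{lem}

\begin{proof}
A point $\bm x\ne\bm a$ belongs to $\Lambda$ exactly when the direction of
$\bm x-\bm a$ is interior to $\arg\Lambda$. The angle between $\bm x-\bm a$ and
$\bm x$ tends to zero uniformly as $\|\bm x\|\to\infty$. This gives (i). It
also gives (iv), since for $n\ge2$ the points of $K_n$ have norm at least $n$
and directions within $3/n$ of $\bm e_\theta$, while
$\arg K_n=[\theta+1/n,\theta+3/n]$.

Adding a positive multiple of $\bm e_\Lambda$ to a vector does not increase its
angle with $\bm e_\Lambda$. Moreover, the direction of
$\bm x-\bm a+t\bm e_\Lambda$ tends to $\pm\bm e_\Lambda$ as $t\to\pm\infty$,
uniformly for bounded $\bm x$. This gives (ii).

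For (iii), let $\arg\Lambda,\arg\Lambda'\subset I$. Choose $\Gamma$ such that
$\arg\Gamma\subset I$ contains both in its interior. By (i), the set
$(\Lambda\cup\Lambda')\setminus\Gamma$ is bounded. By (ii),
$\Gamma-t\bm e_\Gamma$ contains $\Lambda\cup\Lambda'$ and any given bounded set
for large $t$.
\end{proof}

\end{document}
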